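# Long-lived pair oscillations and a second relaxation timescale in diluted arrays of Rydberg dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relaxation of a polarized state under the dipolar XY Hamiltonian on an infinite lattice with small filling fraction $f$. For couplings decaying as $r^{-\alpha}$ in $d<\alpha$ dimensions, we derive results with controlled errors up to times of order $f^{-2\alpha/d}$, the square of the usual relaxation time. No cluster truncation or thermalization assumption is made. We prove that the disorder-averaged polarization does not follow a stretched exponential on these times. It keeps oscillating, and at late times in this range its amplitude is bounded below by the power law $t^{-d/2\alpha}$. The oscillations come from close pairs, which dephase with exponent $d/2\alpha$. We determine the leading coefficient of this dephasing to within 1.3% for dipoles, whatever the surrounding spins do. We also show that resonant pairs become entangled at distances up to the square of the interparticle spacing, and that the decay of nearest-neighbour correlations measures how long a single spin remembers its magnetization.

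## I. Introduction

Rydberg atoms, polar molecules and solid-state defects realize spin models whose disorder comes from the positions of the spins. In these systems an initial polarization relaxes slowly and is commonly fitted by a stretched exponential [1]. The stretch exponent $\beta=d/\alpha$ is exact for dilute Ising spins [2], and a model of independent pairs extends it to exchange interactions [3]. On a lattice, the decay is accompanied by oscillations at the frequencies of closely spaced pairs [4,5].

Mukherjee, Biedermann and Lewis-Swan [6] found in simulations of up to nine spins that the pair model fails for the XY Hamiltonian. By adding one neighbour to each pair they obtained the approximate law

$$
m_{pn}(t)=\exp\!\big[-(\gamma_pt)^{\beta}-(\gamma_{pn}t)^{\beta/2}\big],\qquad \gamma_p,\gamma_{pn}\propto f^{\alpha/d}. \tag{1}
$$

They also predicted a slower rate, proportional to $f^{2\alpha/d}$, for nearest-neighbour correlations, and observed that correlations stop spreading at the interparticle spacing. The mechanism behind the new exponent is a second-order energy shift of the pair. A related shift, called ring exchange, has been identified as a limit on the unusually long coherence of ion pairs in rare-earth crystals [7,8].

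It is not clear that a three-spin description can hold on these times. While the second-order shift accumulates one radian of phase, the neighbour has had of order $f^{-\alpha/d}$ opportunities to exchange with other spins. Other pairs on the lattice are, moreover, exactly resonant with the one under study. Renormalization-group calculations reach such times, but are approximate and have addressed the conserved spin density at infinite temperature [9]. Rigorous cluster expansions for general Hamiltonians apply at short or fixed times [10,11].

Here we treat the infinite interacting array on the slow timescale. We find that the exponent $\beta/2$ of Ref. [6] is exact, but that it governs the envelopes of the pair oscillations. Summing these oscillations gives a power-law lower bound on the collective signal, which rules out Eq. (1) at late times. The main text states the results and the appendices prove them.

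## II. Dipolar XY model on a diluted lattice

Each site of $\mathbb Z^d$ holds an atom independently with probability $f$. The atoms start in $|\psi\rangle=\bigotimes_j|\!\rightarrow\rangle_j$, polarized along $x$, and evolve under

$$
H=\sum_{i<j}h_{ij},\qquad h_{ij}=\omega_{i-j}(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+),\qquad \omega_r=\frac{a(r/|r|)}{|r|^\alpha}. \tag{2}
$$

We allow any $\alpha>d$ and any even Lipschitz function $a\not\equiv0$. The model of Ref. [6] has $\alpha=3$, $d=1,2$ and $a=-(1-3\cos^2\theta)/2$, with time in units of $1/J$.

The infinite-volume dynamics exists because the couplings are summable [12]. Operator inequalities below are derived for finite arrays, uniformly in their size, and pass to this limit.

We write $\langle\cdot\rangle$ for the quantum expectation. The symbol $\mathbb E$ denotes the disorder average with an atom at the origin, and $\mathbb E_r$ the average with atoms at both $0$ and $r$. Positive constants $c,C,\mu$ depend only on $d,\alpha,a$ unless indicated. We set

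$$
\beta=d/\alpha,\qquad t_1=f^{-1/\beta},\qquad t_2=f^{-2/\beta},\qquad v=\mathrm{vol}\{x\in\mathbb R^d:|\omega_x|\ge1\}.
$$

An isolated pair with separation $r$ has eigenstates $|\pm\rangle=(|\!\uparrow\downarrow\rangle\pm|\!\downarrow\uparrow\rangle)/\sqrt2$ of energy $\pm\omega_r$. The states $|\!\uparrow\uparrow\rangle$ and $|\!\downarrow\downarrow\rangle$ have energy zero. With $|0\rangle=(|\!\uparrow\uparrow\rangle+|\!\downarrow\downarrow\rangle)/\sqrt2$, the pair starts in $(|+\rangle+|0\rangle)/\sqrt2$.

## III. Relaxation of the collective polarization

The polarization per atom is $m(t)=\mathbb E\langle\sigma_0^x(t)\rangle$. The elementary estimate (A2) gives $1-m(t)\le Cft^\beta$. Equation (1) instead gives $1-m\propto(ft^\beta)^{1/2}$ at early times, so its second term is absent there.

To locate the exponent $\beta/2$, consider a pair with $\omega_r\ne0$ embedded in the array. Define its envelope by

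$$
\Phi_r(t)=2e^{-i\omega_rt}\,\mathbb E_r\big\langle(|+\rangle\langle0|)(t)\big\rangle .
$$

Inversion symmetry about the centre of the pair gives $\mathbb E_r\langle\sigma_0^x(t)\rangle=\mathrm{Re}[e^{i\omega_rt}\Phi_r(t)]$. The relevant small parameters are

$$
z=f\,(t/|\omega_r|)^{\beta/2},\qquad \varepsilon=f\,|\omega_r|^{-\beta}.
$$

Neither requires $t\lesssim t_1$. Appendix B shows that, for all $t\ge0$,

$$
|\Phi_r(t)-1|\le C(z+\varepsilon). \tag{3}
$$

A close pair therefore stays coherent for a time of order $t_2$.

The leading loss of coherence can be computed. For $|\omega_r|t\ge1$ and $z\le1/2$, Appendix C gives

$$
\Phi_r(t)=1-[1+\vartheta(t)]\Big(\frac{\mp it}{\tau_r}\Big)^{\beta/2}+O(\mathcal E),\qquad 
\tau_r=\frac{|\omega_r|}{3\,[v\,\Gamma(1-\beta/2)f]^{2/\beta}}, \tag{4}
$$

where the upper sign applies for $\omega_r>0$ and

$$
\mathcal E=z\big[z\ln(1/z)+(|\omega_r|t)^{-\mu}\big]. \tag{5}
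$$

The leading term is proportional to $z$, so the relative error vanishes when $z\to0$ and $|\omega_r|t\to\infty$. At leading order, the dynamics of the rest of the array enters only through the complex number $\vartheta(t)$, which obeys

$$
|\vartheta(t)|\le\vartheta_*=1-\tfrac12\big[(2/3)^{\beta/2}+(4/3)^{\beta/2}\big]. \tag{6}
$$

For dipoles, $\vartheta_*<0.0082$ in 1D and $\vartheta_*<0.013$ in 2D. The bound is sharp, since $\vartheta\to-\vartheta_*$ as $t/t_1\to0$. Taking $f\to0$ at fixed small $z$ shows that a fixed fraction of the amplitude is lost at a time of order $t_2$. The lifetime implied by Eq. (3) is thus of the correct order.

The environment matters so little because of the form of the shift. A neighbour at site $j$ changes the pair frequency by $(3\mp\sigma_j^z)\,\omega_j^2/\omega_r$, which reproduces the two shifts found in Ref. [6]. Exchange with other spins can average the $\sigma_j^z$ term, but it leaves the constant term intact.

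We now return to the collective signal. Let $\Theta(\nu)\in[0,1]$ be a smooth even function that vanishes for $|\nu|\le1/2$ and equals one for $|\nu|\ge1$. Let $m^>$ be the result of passing $m$ through the frequency filter $\Theta(\nu/\Omega)$. Appendix D shows that, uniformly in time,

$$
m^>(t)=f\sum_r\Theta(\omega_r/\Omega)\,\mathrm{Re}\big[e^{i\omega_rt}\Phi_r(t)\big]+O\big(f^2\Omega^{-2\beta}\big). \tag{7}
$$

The lattice frequencies are discrete, so these lines survive the disorder average.

Let $M(T)$ be the standard deviation of $m(t)$ over the time window $T/2\le t\le T$. It is unaffected by any constant plateau. There is a constant $c_1>0$ such that, for all sufficiently small $f$,

$$
M(T)\ge cf\qquad\text{for } t_1\le T\le c_1t_2 . \tag{8}
$$

At time $T$, of order $f^{-2}T^{-\beta}$ lines are still coherent, each of weight $f$. Adding them in quadrature leads to our main bound,

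$$
\boxed{\,M(T)\ge c\,T^{-d/2\alpha}\,} \tag{9}
$$

with $c$ independent of $f$. We prove Eq. (9) in two ranges:

- For any anisotropy and any $s>0$, it holds for $st_2\le T\le c_1t_2$ once $f<f_0(s)$. The constant $c$ does not depend on $s$.
- For isotropic couplings in 1D or 2D and small $f$, it holds for $Cf^{-p}\le T\le c_1t_2$, where $p=2(2+\beta)/[\beta(3+\beta)]$.

For dipoles the second range is $f^{-21/5}\lesssim T\lesssim f^{-6}$ in 1D and $f^{-24/11}\lesssim T\lesssim f^{-3}$ in 2D.

At $T=c_1t_2$, Eq. (1) predicts a signal of at most $e^{-c/f}$, whereas the true signal is at least $cf$. No stretched exponential in $t/t_1$ with a fixed exponent can describe this regime. The result also separates two Hamiltonians that the pair model treats as equivalent. Ising spins with the same pair frequencies have $m=\prod_{r\ne0}(1-f+f\cos\omega_rt)$, which is at most $e^{-cft^\beta}$ for $f\le1/2$ and large $t$.

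## IV. Propagation of correlations

Long-lived pairs can carry correlations across the array. Exchange between resonant pairs is a familiar delocalization mechanism in dipolar systems [13]. Here it can be solved in the presence of all the other spins.

Fix $r$ with $\omega_r\neq0$ and a constant $K$. Place atoms at $0,r,R,R+r$, with $|R|\ge3|r|$, and occupy the other sites at random. For $t\le K|R|^\alpha$, Appendix E shows that

$$
\langle\sigma_0^x\sigma_R^x\rangle-\langle\sigma_0^x\rangle\langle\sigma_R^x\rangle=\cos^2(\omega_rt)\,\sin^2(2\omega_Rt)+\text{error}. \tag{10}
$$

The disorder average of the absolute error is at most $C_{r,K}(f|R|^{d/2}+1/|R|)$. To the same accuracy, the two pairs form a maximally entangled state of two qubits when $|\omega_R|t=\pi/4$.

The front $|R|\propto t^{1/\alpha}$ therefore continues past the interparticle spacing $f^{-1/d}$, out to distances of order $f^{-2/d}$. At that distance, of order $1/f$ other atoms are closer to each pair than the pairs are to each other. In a random array, two given atoms have the required partners with probability $f^2$. This is compatible with the saturating half-width seen in Ref. [6], but it shows that correlations are not confined to that width.

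## V. Relaxation of correlations

The correlation within a pair is more sensitive to the environment than its polarization is. Under the conditions of Eq. (4), Appendix C gives

$$
\mathbb E_r\langle\sigma_0^x\sigma_r^x\rangle=1-v\,z\,\Lambda(t)+O(\mathcal E). \tag{11}
$$

The coefficient is an echo of a single spin in the interacting array:

$$
\Lambda(t)=\frac\beta8\int_0^\infty\frac{dy}{y^{1+\beta/2}}\;\mathbb E\big\|(\mathcal T_y-\mathcal T_{-y})\psi\big\|^2,
$$

where $\mathcal T_y$ is the time-ordered exponential of $-i(y/t)\int_0^t\sigma_0^z(s)\,ds$.

For $t/t_1\to0$, $\Lambda$ tends to $\Lambda_0=(\beta/2)\int_0^\infty y^{-1-\beta/2}\sin^2y\,dy$. This proves the leading three-spin scaling of Ref. [6], with a rate proportional to $f^{2\alpha/d}/|\omega_r|$.

At later times, $\Lambda$ is controlled by the memory functions

$$
Q(t)=\mathbb E\Big\|\frac1t\int_0^t\sigma_0^z(s)\psi\,ds\Big\|^2,\qquad Q_*(t)=\sup_{s\le t}\,(s/t)^2Q(s).
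$$

We find

$$
c\,Q(t)^{3/2}\le\Lambda(t)\le C\,Q_*(t)^{\beta/8}. \tag{12}
$$

The three-spin scaling persists if individual spins remember their $z$ magnetization, and its coefficient vanishes if they forget it. Equation (12) is a quantitative form of motional narrowing for the quantum array; compare the stochastic treatment in Ref. [14].

Small simulations cannot reach the second case. With $N$ atoms, $\sum_j\sigma_j^z$ is conserved and $\|\sum_j\sigma_j^z\psi\|=\sqrt N$. The triangle inequality then forces the site average of $Q$ to be at least $1/N$.

## VI. Conclusions and outlook

We have established a second relaxation timescale, $f^{-2\alpha/d}$, in the infinite diluted XY array. On this timescale the polarization retains oscillations bounded below by a power law, close pairs dephase at an almost environment-independent rate, and resonant pairs become entangled far beyond the interparticle spacing. In a tweezer array the pairs can be placed deliberately, so Eqs. (4), (10) and (11) concern signals of order one.

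Several questions remain open. Equation (9) is a lower bound, and we have not proved a matching upper bound. Equation (4) gives the leading term of the envelope and does not show that it exponentiates. Our results also do not cover $t\to\infty$ at fixed $f$.

## Appendix A: Averages over the positions

Write $\phi(x)=\min(1,x)$, which is subadditive for $x\ge0$. At most $Cw^{-\beta}$ sites have $|\omega_j|\ge w$. We estimate lattice sums by grouping sites into dyadic ranges of $|\omega_j|$. Since $\beta<1$, this gives

$$
\sum_{j\in\mathbb Z^d\setminus0}\phi(\lambda|\omega_j|)\le C\lambda^\beta\qquad(\lambda>0). \tag{A1}
$$

Sums inside a disorder average run over occupied sites. For any Pauli component, the equation of motion gives

$$
\|\sigma_j(s)-\sigma_j\|\le2\phi\Big(|s|\sum_k|\omega_{j-k}|\Big). \tag{A2}
$$

By Eq. (A1), the average of the right side is at most $Cf|s|^\beta$.

Fix $\omega>0$ with $\varepsilon=f\omega^{-\beta}\le1/2$, and define

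$$
u_{jk}=\phi(|\omega_{j-k}|/\omega),\qquad U_j=\sum_ku_{jk},\qquad \eta_j=\phi\Big(\sum_ku_{jk}(U_j+U_k)\Big).
$$

We claim that

$$
\mathbb E\,\phi(U_0)^\beta\le C\varepsilon\ln(1/\varepsilon),\qquad \mathbb E\,\eta_0^\beta\le C\varepsilon. \tag{A3}
$$

For $w\le1$, Eq. (A1) gives $P(U_0>w)\le\mathbb E\phi(U_0/w)\le C\varepsilon w^{-\beta}$. Integrating this tail proves the first claim, and also $\mathbb E\phi(U_0)^{2\beta}\le C\varepsilon$.

Next, $\eta_0\le2\phi(U_0)^2+\phi(Z)$, where $Z=\sum_k\sum_{l\ne0}u_{0k}u_{kl}$. The lattice sum $f\sum_l\phi(u_{0k}u_{kl}/w)$ is at most $C\varepsilon u_{0k}/w$ if $u_{0k}<w$, and at most $C\varepsilon(u_{0k}/w)^\beta$ otherwise. Summing over $k$ yields

$$
P(Z>w)\le C\varepsilon^2w^{-\beta}\ln(2/w).
$$

Use this for $w^\beta>\varepsilon^2$ and the trivial bound below that value. Then $\mathbb E\phi(Z)^\beta\le C\varepsilon^2\ln^2(1/\varepsilon)\le C\varepsilon$, which completes Eq. (A3).

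Let $b_j=|\omega_j|+|\omega_{j-r}|$, and let $\zeta_j$ be $1$, $\phi(U_j)$ or $\eta_j$, computed without the pair. Each $\zeta_j$ can only increase when atoms are added. Subadditivity, translation invariance and Eq. (A1) therefore give

$$
\mathbb E_r\,\phi\Big(\lambda\sum_jb_j\zeta_j\Big)\le Cf\lambda^\beta\,\mathbb E\zeta_0^\beta. \tag{A4}
$$

Finally, for $z=f\lambda^{\beta/2}\le1/2$,

$$
\mathbb E_r\,\phi\Big(\lambda\sum_{j\ne k}|\omega_j\omega_k|\Big)\le Cz^2\ln(1/z). \tag{A5}
$$

To see this, put $w_j=\sqrt\lambda|\omega_j|$. The mean number of atoms with $w_j\ge w$ is at most $Czw^{-\beta}$. An atom with $w_j>z^{-1/\beta}$ is thus present with probability $O(z^2)$. Otherwise we sum $f^2\phi(w_jw_k)$ over $w_k\le w_j$. A dyadic range $w_j\sim w$ contributes $O(z^2w^{2-2\beta})$ if $w\le1$, and $O(z^2)$ if $1\le w\le z^{-1/\beta}$. There are $O(\ln(1/z))$ ranges of the second kind.

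## Appendix B: A pair in the many-body environment

### 1. Eliminating the exchange with the environment

We may take $\omega=\omega_r>0$, because reversing the sign of $H$ conjugates $\Phi_r$ and preserves $\langle\sigma_0^x\sigma_r^x\rangle$. We may also assume $z,\varepsilon\le1/2$, since Eq. (3) is otherwise trivial.

Write $H=H_0+V$, with $H_0=h_{0r}+H_B$. Here $H_B$ contains all interactions among the other atoms, and $V$ couples them to the pair. Set $X=\sum_jb_j\ge\|V\|$.

Every term of $V$ connects $\{|\!\uparrow\uparrow\rangle,|\!\downarrow\downarrow\rangle\}$ with $\{|+\rangle,|-\rangle\}$. Hence $V=V_++V_-$ with $[h_{0r},V_\pm]=\pm\omega V_\pm$. Each $V_\pm$ is a sum of terms $P\otimes\sigma_j^{+}$ and $P\otimes\sigma_j^{-}$, where $P$ acts on the pair and $\|P\|\le Cb_j$.

We use a Schrieffer–Wolff rotation [15], with a smooth frequency filter as in quasiadiabatic continuation [16]. Choose a smooth even real function $\kappa$, equal to one near $\pm1$ and compactly supported away from zero. With $\mathcal L=[H_0,\cdot\,]$, define

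$$
S=\frac{\kappa(\mathcal L/\omega)}{\mathcal L}V,\qquad \Xi=V-\mathcal LS=[1-\kappa(\mathcal L/\omega)]V.
$$

The operator $S$ is anti-Hermitian. By Fourier transformation, $\omega S$ is an integral of $e^{i\mathcal Ls/\omega}V$ against a fixed Schwartz function of $s$. Therefore $\|S\|\le CX/\omega$.

On a term of $V_\pm$, the operator $\mathcal L$ acts as $\pm\omega+[H_B,\cdot\,]$. By Eq. (A2), evolution under $H_B$ obeys

$$
\|\sigma_j(s/\omega)-\sigma_j\|\le2(1+|s|)\phi(U_j).
$$

It follows that $S_0=(V_+-V_-)/\omega$ satisfies

$$
\|S-S_0\|\le CY/\omega,\qquad Y=\sum_jb_j\phi(U_j). \tag{B1}
$$

In $\Xi$, each $\sigma_j^\pm$ is replaced by $\sigma_j^\pm-\int ds\,G(s)\sigma_j^\pm(s/\omega)$. The Schwartz kernel $G$ has $\int G=1$ and $\int sG=0$, because $\kappa=1$ near $\pm1$. This expression always has norm at most $C$, which suffices if $\eta_j=1$.

If $\eta_j<1$, then every occupied $k$ has $|\omega_{j-k}|<\omega$. The derivative $\dot\sigma_j^\pm$ is a sum of products $\sigma_j^z\sigma_k^\pm$ with coefficients of modulus $|\omega_{j-k}|$. Applying Eq. (A2) to both factors and integrating gives

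$$
\|\sigma_j^\pm(s/\omega)-\sigma_j^\pm-(s/\omega)\dot\sigma_j^\pm\|\le C(1+|s|)^2\eta_j .
$$

The linear term integrates to zero against $G$. In both cases, therefore,

$$
\|\Xi\|\le C\sum_jb_j\eta_j,\qquad \mathbb E_r\phi(t\|\Xi\|)\le Cft^\beta\varepsilon=Cz^2. \tag{B2}
$$

The second inequality uses Eqs. (A3) and (A4). This estimate includes the effect of all other resonant pairs.

Since $[S,H_0]=\Xi-V$, the rotated Hamiltonian is exactly

$$
\tilde H=e^SHe^{-S}=H_0+\int_0^1ds\;e^{sS}\big(s[S,V]+\Xi\big)e^{-sS}. \tag{B3}
$$

Thus $\|\tilde H-H_0\|\le\|\Xi\|+CX^2/\omega$. Equation (A4) gives $\mathbb E_r\phi(tX^2/\omega)\le Cz$ and $\mathbb E_r\phi(\|S\|)\le C\varepsilon$.

Duhamel's formula now shows that every pair operator with $\|O\|\le1$ obeys

$$
\mathbb E_r\big\|O(t)-e^{ih_{0r}t}Oe^{-ih_{0r}t}\big\|\le C(z+\varepsilon). \tag{B4}
$$

This proves Eq. (3). Time evolution preserves norms, so we also obtain, for all $t$ and $\tau\ge0$,

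$$
|\Phi_r(t+\tau)-\Phi_r(t)|\le C\big[f(\tau/\omega)^{\beta/2}+\varepsilon\big]. \tag{B5}
$$

### 2. The second-order shift

Now let $\omega t\ge1$ and put $\lambda=t/\omega$. Equations (B1) and (B3) give

$$
\big\|\tilde H-H_0-[V_+,V_-]/\omega\big\|\le\|\Xi\|+CXY/\omega+CX^3/\omega^2 .
$$

Replacing $\omega_{j-r}$ by $\omega_j$ in $V$ changes $[V_+,V_-]$ by at most $CXD$, where $D=\sum_j|\omega_{j-r}-\omega_j|$. After this replacement,

$$
V_+=\sqrt2\sum_j\omega_j\big(|+\rangle\langle\downarrow\downarrow\!|\,\sigma_j^-+|+\rangle\langle\uparrow\uparrow\!|\,\sigma_j^+\big),\qquad V_-=V_+^\dagger .
$$

The part of $[V_+,V_-]/\omega$ involving only neighbour $j$ is

$$
W_j=\frac{\omega_j^2}{\omega}\Big[2|+\rangle\langle+|-|\!\uparrow\uparrow\rangle\langle\uparrow\uparrow\!|(1-\sigma_j^z)-|\!\downarrow\downarrow\rangle\langle\downarrow\downarrow\!|(1+\sigma_j^z)\Big].
$$

Order the sites by decreasing $|\omega_j|$, and let $j_*$ be the first occupied one outside the pair. All terms other than $W_{j_*}$ have total norm at most $C\sum_{j\ne k}|\omega_j\omega_k|/\omega$. Hence

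$$
t\|\tilde H-H_0-W_{j_*}\|\le t\|\Xi\|+C\Big[\frac{tX^3}{\omega^2}+\lambda\sum_{j\ne k}|\omega_j\omega_k|+\lambda X(D+Y)\Big].
$$

We average $\phi$ of each term. Equations (B2), (A4) and (A5) bound the first three by $Cz^2$, $Cz(\omega t)^{-\beta/6}$ and $Cz^2\ln(1/z)$, respectively.

For the last term, set $\delta=(\omega t)^{-1/2\alpha}$, so that $\varepsilon=z\delta^d$. We use

$$
X(D+Y)\le\delta X^2+(D+Y)^2/\delta .
$$

The three contributions are bounded as follows:

- The $X$ term contributes at most $Cz\delta^{\beta/2}$.
- The $Y$ term contributes at most $Cz\delta^{-\beta/2}\varepsilon\ln(1/\varepsilon)\le Cz\delta^{1/4}$, by Eqs. (A3) and (A4).
- For $D$, note that $|r|\le C\omega^{-1/\alpha}$. Another atom lies within $2|r|$ of the origin with probability $O(\varepsilon)$. Beyond that distance, $|\omega_{j-r}-\omega_j|\le C|r||j|^{-\alpha-1}$, which contributes at most $Cf(|r|\sqrt{\lambda/\delta})^{d/(\alpha+1)}\le Cz\delta^{d/(2\alpha+2)}$.

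Each of these is $O(\mathcal E)$ for a suitable $\mu>0$, as is the cost $O(\varepsilon)$ of undoing the rotation. Averaged pair observables may therefore be computed with $H_0+W_{j_*}$, at an error $O(\mathcal E)$. This Hamiltonian still contains every interaction in $H_B$.

## Appendix C: Averaging over the neighbour

Let $y=\lambda\omega_j^2$, and define $\mathcal T_y$ for spin $j$ evolving under $H_B$. Up to the common factor $e^{-iH_Bt}$, the state generated by $H_0+W_j$ is

$$
\frac{e^{-i\omega t-2iy}}{\sqrt2}|+\rangle|\psi\rangle+\frac{e^{iy}}2\Big(|\!\uparrow\uparrow\rangle\mathcal T_y|\psi\rangle+|\!\downarrow\downarrow\rangle\mathcal T_{-y}|\psi\rangle\Big).
$$

Here $|\psi\rangle$ refers to the environment. The global spin flip preserves $H_B$ and $|\psi\rangle$, so $\langle\mathcal T_y\rangle$ is even in $y$.

For this state, the deficits $1-\Phi_r$ and $1-\langle\sigma_0^x\sigma_r^x\rangle$ are, respectively,

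$$
1-e^{3iy}\langle\mathcal T_y\rangle,\qquad \tfrac14\|(\mathcal T_y-\mathcal T_{-y})\psi\|^2 . \tag{C1}
$$

Both are at most $C\phi(y)$ in modulus. Both are Lipschitz in $y$, since $\|\partial_y\mathcal T_y\|\le1$.

To average, we sum over the position $j$ of $j_*$ and make three replacements.

1. We drop the requirement that earlier sites be empty. With $y_j=\lambda\omega_j^2$, the error is at most $Cf^2\sum_j\phi(y_j)|\omega_j|^{-\beta}\le Cz^2$, where the sum is over sites with $\omega_j\neq0$.
2. We allow sites $0$ and $r$ to be occupied at random in the environment. This changes the environment with probability at most $2f$, and costs $O(fz)$. By translation invariance, the average of either expression in Eq. (C1) is now a function $F(y)$ that does not depend on $j$.
3. We replace $f\sum_jF(y_j)$ by an integral. The variation over a unit cell is at most $C\phi(\lambda|j|^{-2\alpha-1})$. The error, including the cells omitted from the sum, is at most $Cf\lambda^{d/(2\alpha+1)}$.

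Since $\lambda\ge c\,\omega t$ and $f\le C\varepsilon$, all three errors are $O(\mathcal E)$.

Put $g=\beta/2$. The region $\lambda\omega_x^2\ge y$ has volume $v(\lambda/y)^g$, so the averaged deficit is

$$
v\,z\,g\int_0^\infty y^{-1-g}F(y)\,dy+O(\mathcal E). \tag{C2}
$$

For the correlation, this is Eq. (11).

For the envelope, $F=1-e^{3iy}L(y)$ with $L(y)=\mathbb E\langle\mathcal T_y\rangle$. The function $L$ is entire, and $|L(y)|\le e^{|\mathrm{Im}\,y|}$. Its Dyson series contains only even powers, and the coefficient of $y^n$ has modulus at most $1/n!$. Consequently,

$$
|1-L(is)|\le\cosh s-1 .
$$

The function $F$ is bounded in the first quadrant and vanishes at zero, so we may rotate the contour to $y=is$. We then use $g\int_0^\infty s^{-1-g}(1-e^{-bs})\,ds=\Gamma(1-g)b^g$ to obtain

$$
g\int_0^\infty y^{-1-g}F\,dy=(-i)^g\Big[\Gamma(1-g)3^g+g\int_0^\infty s^{-1-g}e^{-3s}[1-L(is)]\,ds\Big].
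$$

The last term in the bracket has modulus at most $\Gamma(1-g)[3^g-(2^g+4^g)/2]$. Dividing it by $\Gamma(1-g)3^g$ defines $\vartheta$ and proves Eqs. (4) and (6).

For early times, Eq. (A2) gives $\mathbb E\|\mathcal T_y-e^{-iy\sigma_0^z}\|\le C\phi(yft^\beta)$. Inserting this in the integral of Eq. (C2) shows that $|\vartheta+\vartheta_*|$ and $|\Lambda-\Lambda_0|$ are $O((ft^\beta)^{\beta/2})$.

It remains to prove Eq. (12). Let $\xi(s)=t^{-1}\int_0^s\sigma_0^z(s')\psi\,ds'$, and let $\mathcal T_y(t,s)$ be the propagator from $s$ to $t$ associated with $\mathcal T_y$. Then

$$
(\mathcal T_y-1)\psi=-iy\int_0^t\mathcal T_y(t,s)\dot\xi(s)\,ds .
$$

Integrating by parts, with $\|\partial_s\mathcal T_y(t,s)\|\le|y|/t$, gives

$$
\mathbb E\|(\mathcal T_y-1)\psi\|^2\le(|y|+y^2)^2Q_* .
$$

Use this for $y\le Q_*^{-1/4}$ and the trivial bound beyond. The result is the upper bound in Eq. (12).

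For the lower bound, the Dyson series gives

$$
\|(\mathcal T_y-\mathcal T_{-y})\psi+2iy\xi(t)\|\le2(\sinh y-y)\le y^3\qquad(0\le y\le1).
$$

Hence $\mathbb E\|(\mathcal T_y-\mathcal T_{-y})\psi\|^2\ge y^2Q$ for $y\le Q^{1/4}$. Integrating over this range gives $\Lambda\ge cQ^{3/2}$.

## Appendix D: Oscillations of the collective polarization

### 1. Decomposition into pair lines

Let $D_k(\tau)=e^{ih_{0k}\tau}\sigma_0^xe^{-ih_{0k}\tau}-\sigma_0^x$ and $w_{jk}=\phi(|\omega_{j-k}\tau|)$. Then $\|D_k\|\le2w_{0k}$. We claim that

$$
\Big\|\sigma_0^x(\tau)-\sigma_0^x-\sum_kD_k(\tau)\Big\|\le6\sum_{k}\sum_{l\ne0,k}w_{0k}(w_{0l}+w_{kl}). \tag{D1}
$$

Duhamel's formula writes the operator on the left as $\sum_kE_k$, where

$$
E_k=\int_0^\tau ds\,\big(i[H-h_{0k},D_k(s)]\big)(\tau-s)
=-D_k(\tau)+\int_0^\tau ds\,\big(i[h_{0k},\sigma_0^x]\big)(\tau-s).
$$

The final argument $(\tau-s)$ denotes evolution under $H$. The two forms give

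$$
\|E_k\|\le4w_{0k}|\tau|\sum_{l\ne0,k}(|\omega_l|+|\omega_{k-l}|),\qquad \|E_k\|\le4|\omega_k\tau| .
$$

Call a bond strong if its $w$ equals one. The two estimates prove Eq. (D1) term by term, unless a strong bond $0k$ touches another strong bond. In that case the double sum is at least $\max(1,\sum_{l\ne k}w_{0l})$. The left side is at most $4+2\sum_{l\ne k}w_{0l}$, so Eq. (D1) holds again.

By Eq. (A1), the right side of Eq. (D1) has average at most $Cf^2|\tau|^{2\beta}$.

Write $1-\Theta(\nu)=\int\chi(s)e^{i\nu s}ds$, with $\chi$ an even Schwartz function and $\int\chi=1$. Then

$$
m^>(t)=\int d\tau\,\Omega\chi(\Omega\tau)\,[m(t)-m(t+\tau)] .
$$

Under $h_{0k}$, the operator $\sigma_0^x$ contains only the frequencies $\pm\omega_k$. Therefore

$$
-\int d\tau\,\Omega\chi(\Omega\tau)D_k(\tau)=\Theta(\omega_k/\Omega)\,\sigma_0^x .
$$

We now filter Eq. (D1), evolve it to time $t$ under $H$, and average. The evolution does not change the norm of the error, so Eq. (7) holds uniformly in $t$.

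### 2. Lower bound on the fluctuations

Take $\Omega\le\Omega_0=\max_r|\omega_r|$. Let $\Delta$ be the smaller of $\Omega$ and the least gap between distinct values $|\omega_r|\ge\Omega/2$. We show that, for small $f$ and a small enough constant $c_0$,

$$
f(T/\Omega)^{\beta/2}\le c_0,\quad f\Omega^{-\beta}\Delta^{-\beta/2}\le c_0,\quad T\Delta\ge f^{-1/2}
\quad\Longrightarrow\quad M(T)\ge cf\Omega^{-\beta/2}. \tag{D2}
$$

Divide $[5T/8,7T/8]$ into intervals of length between $4\pi/\Delta$ and $8\pi/\Delta$. On each interval, replace every $\Phi_r$ in Eq. (7) by its value at the left endpoint. There are $O(\Omega^{-\beta})$ terms. By Eq. (B5), the total error, including that of Eq. (7), is at most

$$
Cf^2\Omega^{-3\beta/2}\Delta^{-\beta/2}\le Cc_0f\Omega^{-\beta/2}.
$$

What remains is a trigonometric sum $\sum_\nu A_\nu e^{i\nu t}$ whose frequencies are separated by at least $\Delta$. The Montgomery–Vaughan inequality [17] states that such a sum obeys

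$$
\int_I\Big|\sum_\nu A_\nu e^{i\nu t}\Big|^2dt\ge\Big(|I|-\frac{2\pi}\Delta\Big)\sum_\nu|A_\nu|^2
$$

on any interval $I$.

Equation (3) gives $\mathrm{Re}\,\Phi_r\ge1/2$ for every retained line. If $n_\nu$ sites have $|\omega_r|=\nu\ge\Omega$, it follows that $\mathrm{Re}\,A_\nu\ge fn_\nu/4$. Moreover, $\sum n_\nu^2\ge\sum n_\nu\ge c\Omega^{-\beta}$. For small $c_0$, the root mean square of $m^>$ on $[5T/8,7T/8]$ is therefore at least $cf\Omega^{-\beta/2}$.

Subtracting a constant from $m$ leaves $m^>$ unchanged. By Young's inequality, the same root mean square is at most $CM(T)$ plus the contribution of $|\tau|>T/8$ to the filter. That contribution is $O((\Omega T)^{-4})=O(f^2)$, because $|m|\le1$ and $\chi$ is a Schwartz function. This proves Eq. (D2).

Set $c_1=\Omega_0c_0^{2/\beta}$. The choice $\Omega=\Omega_0$ gives Eq. (8).

The choice $\Omega=\Omega_0T/(c_1t_2)$ saturates the first condition in Eq. (D2), and turns its conclusion into Eq. (9). We check the other two conditions in each range.

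- If $T\ge st_2$, only finitely many frequencies occur. Then $\Delta$ is bounded below in terms of $s$, and both conditions hold for $f<f_0(s)$.
- For isotropic couplings, $|r|$ is an integer in 1D and $|r|^2$ is an integer in 2D. In both cases $\Delta\ge c\Omega^{1+\beta}$. The second condition holds when $\Omega\ge Cf^{2/[\beta(3+\beta)]}$, that is, when $T\ge Cf^{-p}$. Then $T\Delta\ge cf^{-2/[\beta(3+\beta)]}$, and the third condition follows for small $f$ from $\beta(3+\beta)<4$.

## Appendix E: Two resonant pairs

Constants in this appendix may depend on $r$ and $K$. Let $W$ be the interaction between the two pairs, so that $t\|W\|\le C$.

Apply the rotation of Appendix B with the sum of the generators for the two pairs. Include both pair Hamiltonians in $H_0$, and let $V$ be their coupling to the environment. Equation (B3) is unchanged, apart from the additional term $e^SWe^{-S}=W+O(\|S\|\|W\|)$.

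The argument leading to Eq. (B4) then shows that the four spins evolve as if isolated. The average error is at most $C(z+\varepsilon)\le Cf|R|^{d/2}$.

Replacing all four couplings in $W$ by $\omega_R$ costs $Ct|R|^{-\alpha-1}\le C/|R|$. The resulting interaction has a part that changes the pair energy by $\pm2\omega_r$. A rotation with generator of norm $O(|R|^{-\alpha})$ removes it, at a cost $C(|R|^{-\alpha}+t|R|^{-2\alpha})\le C/|R|$. The resonant part is

$$
2\omega_R\sum_{b=\uparrow\uparrow,\downarrow\downarrow}\big(|b,+\rangle\langle+,b|+\text{h.c.}\big).
$$

Together with the pair Hamiltonians, it evolves the initial state into

$$
\tfrac12\Big[e^{-2i\omega_rt}|+,+\rangle+|0,0\rangle+e^{-i(\omega_r+2\omega_R)t}\big(|+,0\rangle+|0,+\rangle\big)\Big].
$$

On the span of $|+\rangle$ and $|0\rangle$, either spin's $\sigma^x$ has the matrix $|+\rangle\langle0|+\text{h.c.}$ Hence

$$
\langle\sigma_0^x\rangle=\langle\sigma_R^x\rangle=\cos(\omega_rt)\cos(2\omega_Rt),\qquad \langle\sigma_0^x\sigma_R^x\rangle=\cos^2(\omega_rt),
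$$

which gives Eq. (10). The concurrence of this two-qubit state is $|\sin(2\omega_Rt)|$, and equals one at $|\omega_R|t=\pi/4$.
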